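\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}

\title{Sharp Peakedness Comparisons for Rerandomization\\ in $2^K$ Factorial Experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rerandomized factorial experiment discards every treatment allocation whose Mahalanobis covariate imbalance is too large in some tier. \citet{LDR20} proved that the joint limit distribution of the factorial effect estimators is then more peaked than the Gaussian limit under complete randomization. We strengthen this theorem in three ways, each with a converse. First, for a given total covariance, one limit distribution is more peaked than another at all thresholds if and only if every tier explains at least as much covariance. This removes their simultaneous diagonalization condition and extends their monotonicity theorems from one family of ellipsoids to all symmetric convex sets. For unequal total covariances, $2^H$ matrix inequalities characterize the ordering with $H$ tiers, under a rank condition that is automatic for one tier. Second, we shrink the Gaussian distribution in their theorem by explicit factors that cannot be improved. This gives Wald confidence sets that need no simulation. Third, we determine exactly when one Mahalanobis criterion gives more peaked estimators than another.
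\end{abstract}

\section{Introduction}

A $2^K$ factorial experiment estimates many effects at once, and each effect offers a new opportunity for chance imbalance in the covariates. Rerandomization \citep{MR12,MR15} draws allocations until the imbalance is acceptable. \citet{BDR16} brought this design to factorial experiments, in the potential outcome framework of \citet{DPR15}.

\citet{LDR20}, henceforth LDR, found the joint limit distribution of the factorial effect estimators when Mahalanobis distances are constrained in one or several tiers. Their main conclusion is that this distribution is \emph{more peaked} than the limit under the completely randomized factorial experiment (CRFE): it gives at least as much probability to every symmetric convex set (their Theorems 4 and 9). This conclusion does not say how large the gain is, and its only benchmark is the CRFE. LDR also show that the gain increases with the canonical correlations between the estimators and the imbalance (their Theorems 5 and 10). That refinement covers only one family of concentric ellipsoids. With several tiers it also requires the standardized explained covariance matrices to be simultaneously diagonalizable, and LDR leave the general case unresolved.

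The related results that we know of leave these gaps open. For a single effect, \citet{LDR18} proved that quantile ranges are monotone in the multiple correlation, the acceptance probability and the number of covariates; see also \citet{DG72} and \citet{LD20}. \citet{WL22} allowed vanishing acceptance probabilities and many covariates in two-arm experiments, and \citet{HD26} studied weighted and adaptive criteria in factorial experiments. \citet{ZD24} extended the comparison with complete randomization to other symmetric convex criteria by means of the Gaussian correlation inequality of \citet{Royen14}, whose ellipsoidal case is due to \citet{Harge99}. Royen's proof also gives monotonicity when a whole cross-covariance matrix is multiplied by a scalar; see \citet[Section 3]{Milman25}. It does not give monotonicity in each canonical correlation. That property can fail even for an ellipsoidal criterion, as Example \ref{ex:weighted} shows.

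We obtain three sharp comparisons. Write $V$ for the asymptotic covariance under the CRFE and $W_h$ for the part of it explained by tier $h$. First, for fixed $V$, peakedness at all thresholds is equivalent to the positive semi-definite ordering of every $W_h$, with no further hypothesis (Theorem \ref{thm:mono}). This follows from a comparison that also lets $V$ vary (Theorem \ref{thm:vertex}). Second, the benchmark $\cN(0,V)$ of LDR can be replaced by
\[
\cN\Big(0,\ V-\sum_{h}(1-\sigma_h^2)W_h\Big),
\qquad
\sigma_h^2=\left\{\frac{P(\chi^2_{p_h}\le a_h)}{P(\chi^2_{p_h-r_h}\le a_h)}\right\}^{2/r_h}<1,
\]
where $p_h$ and $a_h$ are the dimension and threshold of tier $h$, and $r_h$ bounds the rank of $W_h$. These constants are optimal (Theorem \ref{thm:gauss}). Third, two criteria are ordered for all explained covariances of given ranks exactly when their thresholds $a_h$ and their constants $\sigma_h^2$ are both ordered (Theorem \ref{thm:design}).

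The first comparison uses covariance interpolation in the manner of \citet{Slepian62}, an integration by parts in the manner of \citet{Stein86}, and the inequality of \citet{Anderson55}. Its key step splits the truncated Gaussian density into two log-concave pieces, one behaving like an unconstrained tier and the other like an exactly balanced tier. The other two comparisons count sign changes, a method from the theory of total positivity \citep{Karlin68}.

Section \ref{sec:notation} fixes the notation and recalls the limit distribution. Section \ref{sec:cov} compares covariance structures under one criterion. Section \ref{sec:design} gives the optimal Gaussian bound, compares criteria and constructs confidence sets. Section \ref{sec:example} revisits the education example of LDR, and Section \ref{sec:ext} discusses limitations. The proofs are in the Supplementary Material, which follows the references.

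\section{Notation for a rerandomized $2^K$ factorial experiment}\label{sec:notation}

\subsection{Factorial effects and balance criteria}
There are $n$ units, $Q=2^K$ treatment combinations and $F=Q-1$ factorial effects. Unit $i$ has fixed potential outcomes $Y_i(1),\ldots,Y_i(Q)$ and fixed covariates $x_i\in\R^L$, whose population means are $\bar Y(q)$ and $\bar x$. Let $b_q\in\{-1,1\}^F$ list the signs with which combination $q$ enters the main effects and interactions. The CRFE splits the units uniformly at random into groups of sizes $n_1,\ldots,n_Q$. With $\hat Y(q)$ and $\hat x(q)$ the observed means in group $q$, define
\[
\tau=2^{1-K}\sum_q b_q\bar Y(q),\qquad
\hat\tau=2^{1-K}\sum_q b_q\hat Y(q),\qquad
\hat\tau_x=2^{1-K}\sum_q b_q\otimes\hat x(q).
\]

The criteria of LDR transform $\hat\tau_x$ linearly, by block Gram--Schmidt orthogonalization and standardization, into blocks $\hat D_h\in\R^{p_h}$, $1\le h\le H$, whose joint covariance under the CRFE is the identity. An allocation is accepted on the event
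\[
\mathcal{T}=\{M_h\le a_h\text{ for all }h\},\qquad M_h=\|\hat D_h\|^2,\qquad 0<a_h<\infty .
\]
Their design ReFM has $H=1$ and $p_1=LF$. Their design $\mathrm{ReFMT_F}$ has $p_h=LF_h$, where $F_h$ is the number of effects in tier $h$. Their design with tiers of both effects and covariates has the same form. We write $p=(p_1,\ldots,p_H)$ and $a=(a_1,\ldots,a_H)$, and drop the subscript when $H=1$.

\subsection{Asymptotic sampling distribution}
For symmetric matrices, $A\le B$ means that $B-A$ is positive semi-definite. Let $\zeta_{k,c}$ be a standard Gaussian vector in $\R^k$ conditioned to have squared length at most $c$. A \emph{covariance structure} is a tuple $W=(W_0,\ldots,W_H)$ of positive semi-definite $m\times m$ matrices with $\rank W_h\le p_h$ for $h\ge1$. Its \emph{total covariance} is $V=W_0+\cdots+W_H$. Let $\cL(W;p,a)$ be the distribution of
\begin{equation}\label{eq:law}
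W_0^{1/2}\varepsilon+\sum_{h=1}^H B_h\zeta_{p_h,a_h},
\qquad B_h\in\R^{m\times p_h},\quad B_hB_h'=W_h,
\end{equation}
where $\varepsilon\sim\cN(0,I_m)$ and the $H+1$ summands are independent. By spherical symmetry the choice of the $B_h$ is immaterial. The covariance of \eqref{eq:law} is
\begin{equation}\label{eq:cov}
W_0+\sum_{h=1}^H v_{p_h,a_h}W_h,\qquad v_{k,c}=P(\chi^2_{k+2}\le c)/P(\chi^2_k\le c)\in(0,1).
\end{equation}
Here $v_{k,c}\to0$ as $c\to0$, and $v_{k,c}\to1$ as $c\to\infty$.

\begin{condition}\label{cond:fp}
$K$, $L$, the tiers and the thresholds are fixed. As $n\to\infty$, each $n_q/n$ has a positive limit; the finite population covariance matrix of $(Y_i(1),\ldots,Y_i(Q),x_i')$ converges; its covariate block and the limit of that block are nonsingular; and $\max_{i,q}\{|Y_i(q)-\bar Y(q)|^2+\|x_i-\bar x\|^2\}=o(n)$.
\end{condition}

Fix a matrix $C\in\R^{m\times F}$ with $m\le F$, so that $C\tau$ is the parameter of interest.

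\begin{proposition}[LDR, Theorems 2, 7 and A1]\label{prop:ldr}
Assume Condition \ref{cond:fp}. With covariances computed under the CRFE, let $V=\lim n\Cov(C\hat\tau)$, $B_h=\lim\Cov(\sqrt n\,C\hat\tau,\hat D_h)$, $W_h=B_hB_h'$ and $W_0=V-\sum_{h\ge1}W_h$. Given $\mathcal T$, the vector $\sqrt n\,C(\hat\tau-\tau)$ converges weakly to $\cL(W;p,a)$. Under the CRFE it converges weakly to $\cN(0,V)$.
\end{proposition}

Theorems \ref{thm:mono}--\ref{thm:design} are exact statements about the distributions \eqref{eq:law}, valid in every dimension. Proposition \ref{prop:ldr} turns them into statements about factorial experiments.

\subsection{Review of peakedness}
\begin{definition}[\citealp{Sherman55}]
For symmetric random vectors $X$ and $\tilde X$ in $\R^m$, or for their distributions, write $X\succ\tilde X$ if $P(X\in\cK)\ge P(\tilde X\in\cK)$ for every convex Borel set $\cK$ with $\cK=-\cK$. We then call $X$ more peaked than $\tilde X$.
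\end{definition}

This order implies $\Cov(X)\le\Cov(\tilde X)$, and it orders the quantiles of $\|X\|_*$ and $\|\tilde X\|_*$ for every norm $\|\cdot\|_*$. In our notation, the peakedness theorem of LDR is
\begin{equation}\label{eq:ldr}
\cL(W;p,a)\succ\cN(0,V).
\end{equation}

\section{Peakedness and the explained covariances}\label{sec:cov}

\subsection{Equal total covariances}
We first hold the precision of the CRFE fixed and vary the association between outcomes and covariates.

\begin{theorem}\label{thm:mono}
Let $W$ and $\tilde W$ be covariance structures with the same total covariance. Then $\cL(W;p,a)\succ\cL(\tilde W;p,a)$ for all thresholds $a$ if and only if
\[
W_h\ge\tilde W_h\qquad(1\le h\le H).
\]
When $H=1$, the ordering at any one threshold already implies $W_1\ge\tilde W_1$.
\end{theorem}

The proof is in Appendix \ref{app:vertex}. The choice $\tilde W=(V,0,\ldots,0)$ gives \eqref{eq:ldr}. Under ReFM with a given $V$, the theorem says that peakedness is equivalent to the ordering of the covariances \eqref{eq:cov}, just as it is for Gaussian vectors.

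When $V$ is invertible, the eigenvalues of $R_h=V^{-1/2}W_hV^{-1/2}$ are the squared canonical correlations between the estimator and the imbalance in tier $h$.

\begin{corollary}\label{cor:cc}
Fix $p$, $a$, an invertible $V$, and an orthonormal eigenbasis of each $R_h$. The probability under $\cL(W;p,a)$ of every symmetric convex set is nondecreasing in each eigenvalue of each $R_h$. Hence every quantile of every norm is nonincreasing in these eigenvalues.
\end{corollary}

Theorems 5, 10 and A4 of LDR give this monotonicity for the single norm $(\mu'V^{-1}\mu)^{1/2}$, and only when the $R_h$ share an eigenbasis. In Corollary \ref{cor:cc} the $R_h$ need not commute, and the sets include the rectangles used for simultaneous confidence intervals.

\subsection{Unequal total covariances}
Any estimator that is jointly asymptotically Gaussian with $(\hat D_1,\ldots,\hat D_H)$ under the CRFE, with asymptotic mean zero after centering, has a limit of the form \eqref{eq:law} given $\mathcal T$. Linear adjustments for covariates not used in the design are examples. Comparing two such estimators requires letting $V$ vary. For $S\subset\{1,\ldots,H\}$, put
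\[
V_S=W_0+\sum_{h\in S}W_h .
\]
This is the covariance in the idealized design that leaves the tiers in $S$ unconstrained and balances the others exactly. Define $\tilde V_S$ from $\tilde W$ in the same way.

\begin{theorem}\label{thm:vertex}
Let $W$ and $\tilde W$ be covariance structures such that
\begin{equation}\label{eq:rank}
\rank(W_h+\tilde W_h)\le p_h\qquad(1\le h\le H).
\end{equation}
Then $\cL(W;p,a)\succ\cL(\tilde W;p,a)$ for all thresholds $a$ if and only if
\begin{equation}\label{eq:vertex}
V_S\le\tilde V_S\qquad\text{for every }S\subset\{1,\ldots,H\}.
\end{equation}
The necessity of \eqref{eq:vertex} does not require \eqref{eq:rank}.
\end{theorem}

The proof is in Appendix \ref{app:vertex}. Condition \eqref{eq:rank} holds in tier $h$ if $p_h\ge m$, or if the range of one of $W_h$ and $\tilde W_h$ contains that of the other. In particular it always holds under ReFM. Thus, under ReFM, one estimator is more peaked than another at every threshold exactly when its covariance is no larger both under complete randomization and under exact balance.

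The special case $W_h\le\tilde W_h$ for all $h\ge0$ is classical \citep{Anderson55,FJP72}. In Theorem \ref{thm:vertex} the differences $\tilde W_h-W_h$ may have either sign or be indefinite, provided that the Gaussian component compensates for them. All tiers may draw on the same Gaussian component, as the next example shows.

\begin{example}
Let $m=H=2$ and $p_1,p_2\ge2$, and put
\[
J_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad J_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Take $W=(0,\,I-J_1,\,I-J_2)$ and $\tilde W=(\sqrt2I-J_1-J_2,\,I+J_1,\,I+J_2)$. The four differences $\tilde V_S-V_S$ are $\sqrt2I\pm J_1\pm J_2\ge0$, so the first distribution is more peaked at all thresholds. One cannot reach this conclusion by changing tier 1 and then tier 2. An intermediate structure $(G,\tilde W_1,W_2)$ would need $G\ge0$ and $G+2J_1\ge0$, hence $\tr G\ge2$. Likewise it would need $\tr(\tilde W_0-G)\ge2$. But $\tr\tilde W_0=2\sqrt2<4$. \hfill$\Box$
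\end{example}

\section{Peakedness and the balance criterion}\label{sec:design}

\subsection{Optimal Gaussian bounds}
For integers $1\le r\le k$, a threshold $c>0$ and $0<\rho\le1$, define
\begin{equation}\label{eq:sigma}
\sigma^2_{k,c}(r,\rho)=\left[\frac{P(\chi^2_k\le c)}{P\{(1-\rho^2)\chi^2_r+\chi^2_{k-r}\le c\}}\right]^{2/r},
\qquad \sigma^2_{k,c}(r)=\sigma^2_{k,c}(r,1).
\end{equation}
The two variables in the denominator are independent, and $\chi^2_0=0$. These constants lie strictly between $0$ and $1$.

\begin{theorem}\label{thm:gauss}
\textup{(i)} Fix integers $1\le r_h\le\min(m,p_h)$. For every covariance structure with $\rank W_h\le r_h$ for $1\le h\le H$,
\begin{equation}\label{eq:envelope}
\cL(W;p,a)\ \succ\ \cN\Big(0,\ W_0+\sum_{h=1}^H\sigma^2_{p_h,a_h}(r_h)\,W_h\Big).
\end{equation}
This statement becomes false if any one coefficient $\sigma^2_{p_h,a_h}(r_h)$ is decreased.

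\textup{(ii)} Let $H=1$, let $V$ be invertible, and let $W_1=\rho^2V$ with $0<\rho\le1$. Then, for $s>0$,
\[
\cL(W;p,a)\succ\cN(0,sV)\quad\text{if and only if}\quad s\ge\sigma^2_{p,a}(m,\rho).
\]
\end{theorem}

The proof is in Appendix \ref{app:design}. The choice $r_h=\min(m,p_h)$ is always allowed, and it makes the coefficients in \eqref{eq:envelope} known at the design stage. Inequality \eqref{eq:ldr} corresponds to setting every coefficient to one. To judge their size, note that $\sigma^2_{k,c}(2)=v_{k-2,c}$ for $k\ge3$, whereas the covariance \eqref{eq:cov} involves $v_{k,c}$.

Part (ii) gives the exact answer for an individual population. Under ReFM its hypothesis holds for every single factorial effect whose estimator is asymptotically correlated with the imbalance. It also holds for vectors of effects under \emph{additivity}, meaning that all units have the same factorial effects. In that case $\rho^2$ is the limiting squared multiple correlation between outcome and covariates (LDR, Section 4.4). Additive outcomes that are linear in the covariates give $\rho=1$, so under ReFM the coefficient in part (i) is also optimal among actual finite populations.

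\subsection{Comparison of two criteria}
Next we hold the covariance structure fixed and vary the dimensions and thresholds of the tiers.

\begin{theorem}\label{thm:design}
\textup{(i)} Fix integers $1\le r_h\le\min(m,p_h,\tilde p_h)$. Then $\cL(W;p,a)\succ\cL(W;\tilde p,\tilde a)$ for every covariance structure with $\rank W_h\le r_h$ for $1\le h\le H$ if and only if
\[
a_h\le\tilde a_h\quad\text{and}\quad\sigma^2_{p_h,a_h}(r_h)\le\sigma^2_{\tilde p_h,\tilde a_h}(r_h)\qquad(1\le h\le H).
\]

\textup{(ii)} Let $W$ be as in Theorem \ref{thm:gauss}\textup{(ii)}, with $m\le\min(p,\tilde p)$. Then $\cL(W;p,a)\succ\cL(W;\tilde p,\tilde a)$ if and only if $a\le\tilde a$ and $\sigma^2_{p,a}(m,\rho)\le\sigma^2_{\tilde p,\tilde a}(m,\rho)$.
\end{theorem}

The proof is in Appendix \ref{app:design}. The first inequality in each part compares the extreme tails, and the second compares the densities at the origin. Together they control every symmetric convex set. One consequence is a multivariate version of the monotonicity in the acceptance probability and the number of covariates proved by \citet{LDR18}.

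\begin{corollary}\label{cor:accept}
Suppose that $p_h\le\tilde p_h$ and $P(\chi^2_{p_h}\le a_h)\le P(\chi^2_{\tilde p_h}\le\tilde a_h)$ for all $h$. Then $\cL(W;p,a)\succ\cL(W;\tilde p,\tilde a)$ whenever $\rank W_h\le p_h$ for $1\le h\le H$.
\end{corollary}

\subsection{Conservative confidence sets}
LDR (Sections 4.6 and 5.5, and Appendix A6) construct estimators $\hat W_0,\ldots,\hat W_H$, written here in our scaling. Under Condition \ref{cond:fp} and given $\mathcal T$, the estimator $\hat W_h$ converges in probability to $W_h$ for $h\ge1$, and $\hat W_0$ converges in probability to a fixed matrix $W_0^*\ge W_0$. LDR then simulate critical values. Theorem \ref{thm:gauss} permits a $\chi^2$ critical value, at the price of some additional conservativeness.

\begin{corollary}\label{cor:wald}
Assume Condition \ref{cond:fp} and that $V$ is invertible. Let $r_h=\min(m,p_h)$ and $\hat\Sigma=\hat W_0+\sum_{h\ge1}\sigma^2_{p_h,a_h}(r_h)\hat W_h$, and let $c_{1-\alpha}$ be the $1-\alpha$ quantile of $\chi^2_m$. Under rerandomization, the set
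\[
\{\mu:\ n(C\hat\tau-\mu)'\hat\Sigma^{-1}(C\hat\tau-\mu)\le c_{1-\alpha}\}
\]
covers $C\tau$ with asymptotic probability at least $1-\alpha$.
\end{corollary}

The proof is in Appendix \ref{app:wald}.

\section{The education example revisited}\label{sec:example}

The education example of LDR has $K=2$ factors and $L=5$ covariates. Its first tier contains the two main effects and has acceptance probability $0.002$. Its second tier contains the interaction and has acceptance probability $0.5$. The reported squared multiple correlations are close to $0.25$.

We apply this design to an additive population with $\rho^2=0.25$, and let $C$ select the two main effects. Then $W_1=\rho^2V$ and $W_2=0$ (LDR, Example 3), so only the first tier matters. Table \ref{tab:edu} compares the design with ReFM at the same overall acceptance probability, $0.001$.

\begin{table}[ht]
\centering
\caption{The two main effects under additivity with $\rho^2=0.25$. Entries are rounded.}\label{tab:edu}
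\medskip
\begin{tabular}{lcccccc}
\toprule
Design & $p_1$ & $a_1$ & $v_{p_1,a_1}$ & $\sigma^2_{p_1,a_1}(2)$ & Covariance \eqref{eq:cov} & Bound \eqref{eq:envelope}\\
\midrule
$\mathrm{ReFMT_F}$ & 10 & 1.73 & 0.141 & 0.168 & $0.785\,V$ & $0.792\,V$\\
ReFM & 15 & 3.48 & 0.200 & 0.225 & $0.800\,V$ & $0.806\,V$\\
\bottomrule
\end{tabular}
\end{table}

For the tiered design, inequality \eqref{eq:ldr} guarantees the benchmark $\cN(0,V)$, whereas Theorem \ref{thm:gauss} guarantees $\cN(0,0.792V)$ up to rounding. About $97\%$ of the covariance reduction therefore holds uniformly over all symmetric convex sets. Moreover, both $a_1$ and $\sigma^2_{p_1,a_1}(2)$ are smaller in the first row. By Theorem \ref{thm:design}, the main effect estimators are jointly more peaked under the tiered design than under ReFM. LDR compared these two types of design through variances.

\section{Extensions}\label{sec:ext}

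Inequality \eqref{eq:ldr} extends to every symmetric convex acceptance region by Royen's theorem. Theorem \ref{thm:mono} does not extend even to weighted sums of the $M_h$, although the limit distribution under such a criterion still depends on the population only through $W$.

\begin{example}\label{ex:weighted}
Let $D_1,D_2,\varepsilon$ be independent standard Gaussian variables, and accept when $T=D_1^2+2D_2^2\le8$. The variables $X=(D_1+D_2)/\sqrt2$ and $\tilde X=(\varepsilon+D_2)/\sqrt2$ have covariance structures $(0,\frac12,\frac12)$ and $(\frac12,0,\frac12)$, which are ordered as in Theorem \ref{thm:mono}. Given $X=0$ we have $T\sim\frac32\chi^2_1$, and given $\tilde X=0$ we have $T\sim\chi^2_2$. Now $P(\frac32\chi^2_1>8)\approx0.0209$ exceeds $P(\chi^2_2>8)\approx0.0183$. By Bayes' formula, $X$ has the smaller density at zero given acceptance, so it is not more peaked than $\tilde X$. \hfill$\Box$
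\end{example}

Two questions remain open. First, we have neither proved nor disproved that \eqref{eq:vertex} is sufficient when \eqref{eq:rank} fails. This case requires several tiers, unequal total covariances and some $p_h<m$, so it does not affect Theorems \ref{thm:mono}, \ref{thm:gauss} or \ref{thm:design}. Second, the coefficients in \eqref{eq:envelope} are optimal over all covariance structures, but we know the best scale for an individual structure only in the setting of Theorem \ref{thm:gauss}(ii).

\newpage
\begin{center}\Large\bf Supplementary Material\end{center}
\setcounter{section}{0}
\setcounter{proposition}{0}
\renewcommand{\thesection}{A\arabic{section}}
\renewcommand{\thelemma}{A\arabic{lemma}}
\renewcommand{\theproposition}{A\arabic{proposition}}

Appendix \ref{app:lemmas} collects standard facts about peakedness. Appendix \ref{app:vertex} proves Theorems \ref{thm:mono} and \ref{thm:vertex} and Corollary \ref{cor:cc}. Appendix \ref{app:design} proves Theorems \ref{thm:gauss} and \ref{thm:design} and Corollary \ref{cor:accept}. Appendix \ref{app:wald} proves Corollary \ref{cor:wald}.

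Throughout, $\varphi_k$ is the standard Gaussian density on $\R^k$, and $G_k$ is the distribution function of $\chi^2_k$, with $G_0=1_{[0,\infty)}$. We use the theorem of \citet{Prekopa73}: if $g(y,z)$ is jointly log-concave, then $\int g(y,z)\,dz$ is log-concave in $y$.

\section{Lemmas for peakedness}\label{app:lemmas}

The facts in this section are known \citep{Anderson55,Sherman55,DJ88}, and we prove the versions that we need. Call a finite measure \emph{symmetric log-concave} if it is a linear image of a measure with an even log-concave density. This class is closed under linear maps and convolution. It contains the centered Gaussian distributions and the distribution of $\zeta_{k,c}$.

\begin{lemma}\label{lem:anderson}
If $\nu$ is symmetric log-concave and $\cK$ is compact, symmetric and convex, then $y\mapsto\nu(\cK+y)$ is even and log-concave. In particular, it is maximal at $y=0$.
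\end{lemma}
\begin{proof}
Write $\nu(\cK+y)=\int1_{\cK}(Az-y)\,g(z)\,dz$ with $g$ even and log-concave. The integrand is even and log-concave in $(y,z)$, so Pr\'ekopa's theorem applies.
\end{proof}

\begin{lemma}\label{lem:peak}
Let $X$ and $\tilde X$ be symmetric random vectors.
\begin{itemize}
\item[\textup{(i)}] To prove $X\succ\tilde X$, it suffices to consider compact symmetric convex sets.
\item[\textup{(ii)}] If $X\succ\tilde X$, then $AX\succ A\tilde X$ for every matrix $A$, and $\E g(X)\le\E g(\tilde X)$ for every even convex $g\ge0$.
\item[\textup{(iii)}] If $X\succ\tilde X$ and $U$ is symmetric log-concave and independent of both, then $X+U\succ\tilde X+U$.
\item[\textup{(iv)}] If $X$ and $\tilde X$ are spherically symmetric and $\|X\|$ is stochastically no larger than $\|\tilde X\|$, then $X\succ\tilde X$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) If $\mathcal A$ is a compact subset of a symmetric convex set $\cK$, then the convex hull of $\mathcal A\cup(-\mathcal A)$ is compact and lies in $\cK$. Now use inner regularity of the distribution of $\tilde X$.

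(ii) Linear preimages of symmetric convex sets are symmetric and convex. So are the sets $\{g\le t\}$, and $\E g(X)=\int_0^\infty P\{g(X)>t\}\,dt$.

(iii) For compact $\cK$, put $q(y)=P(U+y\in\cK)$. The sets $\{q>t\}$ are symmetric and convex by Lemma \ref{lem:anderson}, and $P(X+U\in\cK)=\int_0^1P\{q(X)>t\}\,dt$.

(iv) Let $\theta$ be uniform on the unit sphere. The function $q(s)=P(s\theta\in\cK)$ is nonincreasing on $[0,\infty)$, and $P(X\in\cK)=\E q(\|X\|)$.
\end{proof}

\section{Comparison of covariance structures}\label{app:vertex}

\subsection{A decomposition of the truncated Gaussian density}

\begin{lemma}\label{lem:split}
The density of $\zeta_{k,c}$ is a sum $d^0+d^1$ of two nonnegative, radial, log-concave functions with the following property. Define $\psi^j$ on $[0,\infty)$ by $\psi^j(\|\theta\|^2)=\int e^{i\theta'z}d^j(z)\,dz$, and put $\psi=\psi^0+\psi^1$. Then $\psi$ is continuously differentiable on $[0,\infty)$, with
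\[
\frac{d\psi}{dx}=-\frac12\psi^1 .
\]
\end{lemma}
\begin{proof}
Let $\kappa=(2\pi)^{-k/2}e^{-c/2}$ be the value of $\varphi_k$ on the sphere $\|z\|^2=c$. Set
\[
d^0(z)=\frac{\kappa\,1\{\|z\|^2\le c\}}{G_k(c)},\qquad
d^1(z)=\frac{\{\varphi_k(z)-\kappa\}_+}{G_k(c)} .
\]
Their sum $d$ is the density of $\zeta_{k,c}$, and $d^0$ is clearly log-concave. On the ball, $d^1$ is proportional to $\varphi_k(z)\{1-e^{(\|z\|^2-c)/2}\}$. The second factor is nonnegative and concave there, so $d^1$ is log-concave.

The function $d^1$ is Lipschitz with compact support, and $\nabla d^1(z)=-z\,d(z)$ almost everywhere. Integration by parts gives
\[
\nabla_\theta\,\psi(\|\theta\|^2)=\int iz\,e^{i\theta'z}d(z)\,dz
=-i\int e^{i\theta'z}\nabla d^1(z)\,dz=-\theta\,\psi^1(\|\theta\|^2).
\]
This proves the identity on $(0,\infty)$. It extends to $0$ because $\psi$ and $\psi^1$ are continuous.
\end{proof}

\subsection{Interpolation}

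\begin{proof}[Proof of Theorem \ref{thm:vertex}]
\emph{Necessity.} By Lemma \ref{lem:peak}(ii) and \eqref{eq:cov},
\[
W_0+\sum_{h\ge1}v_{p_h,a_h}W_h\le\tilde W_0+\sum_{h\ge1}v_{p_h,a_h}\tilde W_h .
\]
Let $a_h\to\infty$ for $h\in S$ and $a_h\to0$ for $h\notin S$. This gives $V_S\le\tilde V_S$.

\emph{Sufficiency.} Fix $a$ and $\delta>0$. Put $\Delta_S=\tilde V_S-V_S\ge0$ and
\[
W_h(t)=(1-t)W_h+t\tilde W_h\qquad(0\le t\le1,\ 0\le h\le H).
\]
Since $0\le W_h(t)\le W_h+\tilde W_h$, condition \eqref{eq:rank} provides, for $h\ge1$, a matrix $B_h(t)\in\R^{m\times p_h}$ with $B_h(t)B_h(t)'=W_h(t)$. We need no regularity of $B_h(t)$ in $t$. Let $d_h^j$, $\psi_h^j$ and $\psi_h$ be given by Lemma \ref{lem:split} with $(k,c)=(p_h,a_h)$.

Let $\nu_t$ be the convolution of $\cL(W(t);p,a)$ with $\cN(0,\delta I_m)$. Its Fourier transform is
\[
\hat\nu_t(\xi)=\exp\big[-\xi'\{W_0(t)+\delta I_m\}\xi/2\big]\prod_{h=1}^H\psi_h\{\xi'W_h(t)\xi\}.
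\]
For $S\subset\{1,\ldots,H\}$, define
\[
\hat\nu_{t,S}(\xi)=\exp\big[-\xi'\{W_0(t)+\delta I_m\}\xi/2\big]
\prod_{h\in S}\psi^1_h\{\xi'W_h(t)\xi\}\prod_{h\notin S}\psi^0_h\{\xi'W_h(t)\xi\},
\]
where both products range over $h\ge1$. This is the Fourier transform of a symmetric log-concave measure $\nu_{t,S}$. Indeed, $\nu_{t,S}$ is the convolution of $\cN(0,W_0(t)+\delta I_m)$ with the images under $B_h(t)$ of the measures with densities $d_h^1$ for $h\in S$ and $d_h^0$ for $h\notin S$.

Expanding $\psi_h=\psi_h^0+\psi_h^1$ gives $\hat\nu_t=\sum_S\hat\nu_{t,S}$. In the same way, replacing the single factor $\psi_h$ in $\hat\nu_t$ by $\psi_h^1$ gives $\sum_{S\ni h}\hat\nu_{t,S}$. The product rule and Lemma \ref{lem:split} therefore yield
\begin{align}
\frac{\partial\hat\nu_t(\xi)}{\partial t}
&=-\frac12\,\xi'(\tilde W_0-W_0)\xi\sum_S\hat\nu_{t,S}(\xi)
-\frac12\sum_{h=1}^H\xi'(\tilde W_h-W_h)\xi\sum_{S\ni h}\hat\nu_{t,S}(\xi)\notag\\
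&=-\frac12\sum_S(\xi'\Delta_S\xi)\,\hat\nu_{t,S}(\xi).\label{eq:fourier}
\end{align}

All the transforms $\hat\nu_t$ and $\hat\nu_{t,S}$ are bounded in absolute value by $e^{-\delta\|\xi\|^2/2}$. Hence $\nu_t$ and $\nu_{t,S}$ have smooth densities $q_t$ and $q_{t,S}$ with bounded derivatives, and we may differentiate the Fourier inversion formula under the integral sign. Equation \eqref{eq:fourier} becomes
\[
\frac{\partial q_t}{\partial t}=\frac12\sum_S\tr(\Delta_S\nabla^2q_{t,S}).
\]
Let $\cK$ be compact, symmetric and convex, and put $\Phi_{t,S}(y)=\nu_{t,S}(\cK+y)=\int_{\cK}q_{t,S}(x+y)\,dx$. Integrating the last display over $\cK$ gives
\[
\frac{d}{dt}\nu_t(\cK)=\frac12\sum_S\tr\{\Delta_S\nabla^2\Phi_{t,S}(0)\}.
\]
By Lemma \ref{lem:anderson}, the smooth function $\Phi_{t,S}$ is maximal at $0$, so $\nabla^2\Phi_{t,S}(0)\le0$. Since $\Delta_S\ge0$, every trace is nonpositive. Thus $\nu_0(\cK)\ge\nu_1(\cK)$.

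It remains to remove $\delta$. Let $X\sim\cL(W;p,a)$ and $\tilde X\sim\cL(\tilde W;p,a)$, and let $\varepsilon\sim\cN(0,I_m)$ be independent of them. The closed $\eta$-neighborhood $\cK_\eta$ of $\cK$ is compact, symmetric and convex. By the portmanteau theorem and the inequality just proved,
\[
P(X\in\cK_\eta)\ge\limsup_{\delta\to0}P(X+\sqrt\delta\,\varepsilon\in\cK_\eta)
\ge\liminf_{\delta\to0}P(\tilde X+\sqrt\delta\,\varepsilon\in\cK_\eta)\ge P(\tilde X\in\cK).
\]
Let $\eta\downarrow0$ and apply Lemma \ref{lem:peak}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono} and Corollary \ref{cor:cc}]
With equal total covariances,
\[
\tilde V_S-V_S=\sum_{h\ge1,\,h\notin S}(W_h-\tilde W_h).
\]
So \eqref{eq:vertex} holds if and only if $W_h\ge\tilde W_h$ for all $h\ge1$. These inequalities also give $\rank(W_h+\tilde W_h)=\rank W_h\le p_h$, which is \eqref{eq:rank}. Theorem \ref{thm:vertex} now proves both directions.

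If $H=1$, the ordering at one threshold gives $V-(1-v_{p,a})W_1\le V-(1-v_{p,a})\tilde W_1$. Since $v_{p,a}<1$, it follows that $W_1\ge\tilde W_1$.

For the corollary, increasing an eigenvalue of $R_h$ with its eigenbasis fixed adds a positive semi-definite matrix to $W_h$.
\end{proof}

\section{Gaussian bounds and comparison of criteria}\label{app:design}

In Sections \ref{app:signs} and \ref{app:sph}, $p$ and $a$ are scalars. For $1\le r\le p$, let $\zeta^{(r)}_{p,a}$ consist of the first $r$ coordinates of $\zeta_{p,a}$. Its density is $f(\|z\|^2)$, where
\begin{equation}\label{eq:marginal}
f(u)=(2\pi)^{-r/2}e^{-u/2}\,G_{p-r}(a-u)/G_p(a).
\end{equation}
Intervals below may be empty or unbounded.

\subsection{Lemmas for sign changes}\label{app:signs}

\begin{lemma}\label{lem:interval}
Let $\tilde f(\|z\|^2)$ be the density of either $\cN(0,s_0I_r)$ with $s_0>0$, or $\zeta^{(r)}_{\tilde p,\tilde a}$ with $\tilde p\ge r$ and $\tilde a\ge a$. Then $\{u\ge0:\lambda f(u)>\tilde f(u)\}$ is an interval for every $\lambda>0$.
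\end{lemma}
\begin{proof}
In the Gaussian case, $f(u)/\tilde f(u)$ is proportional to $e^{(1/s_0-1)u/2}G_{p-r}(a-u)$. Each $G_k$ is log-concave. This is clear for $k=0$, and for $k\ge1$ it follows from Pr\'ekopa's theorem applied to $1\{\|z\|^2\le x\}\varphi_k(z)$. So $f/\tilde f$ is log-concave, and its superlevel sets are intervals.

In the second case, put $k=p-r$, $\tilde k=\tilde p-r$, $b=\tilde a-a\ge0$ and $x=a-u$. It suffices to show that, for every $\lambda'>0$, the function
\[
g(x)=\lambda'G_k(x)-G_{\tilde k}(x+b)
\]
is positive exactly on an interval of $\R$. We have $g\le0$ on $(-\infty,0)$. On $[0,\infty)$, $g$ is nonincreasing if $k=0$ and nondecreasing if $\tilde k=0$, which settles these cases.

Suppose $k,\tilde k\ge1$. Then $g$ is continuous and $g(0)\le0$. For $x>0$, the derivative of $g$ has the sign of $\ell(x)-\ell_0$, where $\ell_0$ is a constant and
\[
\ell(x)=(k-2)\log x-(\tilde k-2)\log(x+b).
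\]
The derivative of $\ell$ has the sign of the affine function $(k-\tilde k)x+(k-2)b$. A change of this sign from negative to positive on $(0,\infty)$ would require $\tilde k<k<2$, which is impossible. Hence $\ell$ is first nondecreasing and then nonincreasing, and $\{\ell>\ell_0\}$ is an interval.

It follows that $(0,\infty)$ splits into three consecutive intervals on which $g$ is nonincreasing, nondecreasing and nonincreasing, in that order. On the first, $g\le g(0)\le0$. Therefore $\{g>0\}$ is an interval.
\end{proof}

The next lemma is a case of the variation diminishing property of the noncentral $\chi^2$ kernel \citep{Karlin68}. We give a direct proof.

\begin{lemma}\label{lem:smooth}
Let $w(\|z\|^2)$ be integrable on $\R^r$, and suppose that $\{u\ge0:w(u)>0\}$ is an interval. For $t>0$ let $w_t(\|y\|^2)$ be its convolution with $\cN(0,tI_r)$, and let $w_0=w$. Fix $t\ge0$. If $w_t(0)>0$, then there is $x_0\in[0,\infty]$ such that $w_t\ge0$ on $[0,x_0)$ and $w_t\le0$ on $(x_0,\infty)$.
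\end{lemma}
\begin{proof}
The case $t=0$ is immediate. For $t>0$, expand the factor $e^{y'z/t}$ of the Gaussian kernel and average over the direction of $z$. This gives the absolutely convergent series
\[
e^{x/(2t)}w_t(x)=\sum_{j\ge0}\gamma_j\mu_jx^j,\qquad
\mu_j=\int\|z\|^{2j}\,w(\|z\|^2)\,e^{-\|z\|^2/(2t)}\,dz,
\]
with constants $\gamma_j>0$. By assumption $\mu_0>0$, so the interval $\{w>0\}$ has endpoints $0\le u_1<u_2\le\infty$.

If $u_2=\infty$, then $(u^j-u_1^j)w(u)\ge0$ for $j\ge1$. Hence $\mu_j\ge u_1^j\mu_0\ge0$, and we can take $x_0=\infty$.

Let $u_2<\infty$ and $1\le j<l$. Let $y\mapsto\beta y-\alpha$ be the line that meets the convex function $y^{l/j}$ at $y=u_1^j$ and $y=u_2^j$. Then $\beta>0$ and $\alpha\ge0$. The polynomial $\beta u^j-\alpha-u^l$ is nonnegative on $[u_1,u_2]$, vanishes at the endpoints, and is nonpositive elsewhere on $[0,\infty)$. Its product with $w(u)$ is therefore nonnegative, and integration gives
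\[
\mu_l\le\beta\mu_j-\alpha\mu_0\le\beta\mu_j .
\]
Thus, once one $\mu_j$ is nonpositive, so are all later ones. If every $\mu_j$ is positive, take $x_0=\infty$. Otherwise let $j_0$ be the first index with $\mu_{j_0}\le0$. Every term of $\sum_j\gamma_j\mu_jx^{j-j_0}$ is then nonincreasing in $x>0$, and this sum has the sign of $w_t(x)$.
\end{proof}

\subsection{The spherically symmetric case}\label{app:sph}

\begin{proposition}\label{prop:sph}
Let $1\le r\le\min(p,\tilde p)$, $0<\rho\le1$ and $s>0$. Put $U_{p,a}=\sqrt{1-\rho^2}\,\varepsilon+\rho\,\zeta^{(r)}_{p,a}$, where $\varepsilon\sim\cN(0,I_r)$ is independent of $\zeta_{p,a}$.
\begin{itemize}
\item[\textup{(i)}] $U_{p,a}\succ\cN(0,sI_r)$ if and only if $s\ge\sigma^2_{p,a}(r,\rho)$.
\item[\textup{(ii)}] $U_{p,a}\succ U_{\tilde p,\tilde a}$ if and only if $a\le\tilde a$ and $\sigma^2_{p,a}(r,\rho)\le\sigma^2_{\tilde p,\tilde a}(r,\rho)$.
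\end{itemize}
\end{proposition}
\begin{proof}
We first compute the density of $U=U_{p,a}$ at the origin. Let $D\sim\cN(0,I_p)$ be independent of $\varepsilon$, with first $r$ coordinates $D^{(r)}$. Then $U$ is distributed as the standard Gaussian vector $Y=\sqrt{1-\rho^2}\,\varepsilon+\rho D^{(r)}$ given $\|D\|^2\le a$. Given $Y=0$, we have $D^{(r)}\sim\cN(0,(1-\rho^2)I_r)$, and the other coordinates of $D$ remain independent standard Gaussian. By Bayes' formula, the density of $U$ at the origin is
\begin{equation}\label{eq:zero}
(2\pi)^{-r/2}\,\frac{P\{(1-\rho^2)\chi^2_r+\chi^2_{p-r}\le a\}}{G_p(a)}
=\{2\pi\sigma^2_{p,a}(r,\rho)\}^{-r/2}.
\end{equation}
The density is continuous there, by Gaussian smoothing if $\rho<1$ and by \eqref{eq:marginal} if $\rho=1$.

\emph{Necessity.} Comparing small balls around the origin and using \eqref{eq:zero} gives the inequalities for $\sigma^2$ in both parts. In part (ii), let $\eta$ and $\tilde\eta$ be the first coordinates of $\zeta_{p,a}$ and $\zeta_{\tilde p,\tilde a}$. Apply Lemma \ref{lem:peak}(ii) to $g(y)=\cosh(\theta y_1)$ and cancel the common Gaussian factor. This gives
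\[
\E\cosh(\theta\rho\eta)\le\E\cosh(\theta\rho\tilde\eta)\qquad(\theta>0).
\]
The essential suprema of $|\eta|$ and $|\tilde\eta|$ are $\sqrt a$ and $\sqrt{\tilde a}$. Taking logarithms, dividing by $\theta$ and letting $\theta\to\infty$ gives $a\le\tilde a$.

\emph{Sufficiency.} In both parts we can write the comparison vector as $\tilde U=\sqrt{1-\rho^2}\,\varepsilon+\rho\tilde\zeta$, where $\tilde\zeta$ is independent of $\varepsilon$ and has a density $\tilde f(\|z\|^2)$ covered by Lemma \ref{lem:interval}. This is clear in part (ii). In part (i), take $\tilde\zeta\sim\cN(0,s_0I_r)$ with $s_0=(s-1+\rho^2)/\rho^2$. If $\rho=1$, then $s_0=s>0$. If $\rho<1$, the density of $U$ at the origin is strictly less than $\{2\pi(1-\rho^2)\}^{-r/2}$. Then \eqref{eq:zero} gives $s\ge\sigma^2_{p,a}(r,\rho)>1-\rho^2$, so again $s_0>0$.

Fix $\lambda>1$, and put $t=1-\rho^2$ and
\[
w(u)=\rho^{-r}\{\lambda f(u/\rho^2)-\tilde f(u/\rho^2)\}.
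\]
Then $w_t(\|y\|^2)$ is $\lambda$ times the density of $U$ minus the density of $\tilde U$. The set $\{w>0\}$ is an interval by Lemma \ref{lem:interval}, and $w_t(0)>0$ by \eqref{eq:zero} and the hypothesis. By Lemma \ref{lem:smooth}, the function
\[
x\mapsto\lambda P(\|U\|^2\le x)-P(\|\tilde U\|^2\le x)=\int_{\|y\|^2\le x}w_t(\|y\|^2)\,dy
\]
is first nondecreasing and then nonincreasing. It equals $0$ at $x=0$ and tends to $\lambda-1>0$, so it is nonnegative everywhere. Let $\lambda\downarrow1$ and apply Lemma \ref{lem:peak}(iv).
\end{proof}

\subsection{General covariance structures}

\begin{proof}[Proof of Theorems \ref{thm:gauss} and \ref{thm:design}]
In part (ii) of either theorem, $\cL(W;p,a)$ is the distribution of $V^{1/2}U_{p,a}$ with $r=m$. Since $V$ is invertible, these parts follow from Proposition \ref{prop:sph} and Lemma \ref{lem:peak}(ii).

For part (i), choose $A_h\in\R^{m\times r_h}$ with $A_hA_h'=W_h$. Taking $B_h=(A_h,0)$ in \eqref{eq:law} shows that $\cL(W;p,a)$ is the distribution of
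\begin{equation}\label{eq:reduced}
W_0^{1/2}\varepsilon+\sum_{h=1}^HA_h\zeta^{(r_h)}_{p_h,a_h}.
\end{equation}
Proposition \ref{prop:sph} with $\rho=1$ gives
\[
\zeta^{(r_h)}_{p_h,a_h}\succ\cN\{0,\sigma^2_{p_h,a_h}(r_h)I_{r_h}\}.
\]
Under the inequalities in Theorem \ref{thm:design}(i), it also gives $\zeta^{(r_h)}_{p_h,a_h}\succ\zeta^{(r_h)}_{\tilde p_h,\tilde a_h}$. Replace the summands of \eqref{eq:reduced} accordingly, one tier at a time. At each step the sum of the other terms is symmetric log-concave and independent of the term being replaced, so parts (ii) and (iii) of Lemma \ref{lem:peak} apply. Transitivity proves \eqref{eq:envelope} and the sufficiency in Theorem \ref{thm:design}(i).

For the converses, fix $h\ge1$. Let $W_h$ be the orthogonal projection onto the first $r_h$ coordinates, and let all the other matrices be zero. Then $\cL(W;p,a)$ is the distribution of $\zeta^{(r_h)}_{p_h,a_h}$ padded with zeros. The necessity in Proposition \ref{prop:sph}, with $\rho=1$, completes both proofs.
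\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:accept}]
Consider one tier and drop its subscript. Since $G_p(a)\le G_{\tilde p}(\tilde a)\le G_p(\tilde a)$, we have $a\le\tilde a$. Moreover,
\[
\sigma^2_{p,a}(p)=G_p(a)^{2/p}\le\{G_{\tilde p}(\tilde a)/G_{\tilde p-p}(\tilde a)\}^{2/p}=\sigma^2_{\tilde p,\tilde a}(p).
\]
Proposition \ref{prop:sph}(ii), with $r=p$ and $\rho=1$, gives $\zeta_{p,a}\succ\zeta^{(p)}_{\tilde p,\tilde a}$. The representation \eqref{eq:reduced} is also valid with $r_h=p_h$, and we replace its summands one tier at a time as before.
\end{proof}

\section{Asymptotic conservativeness of the confidence sets}\label{app:wald}

\begin{proof}[Proof of Corollary \ref{cor:wald}]
Let $\Sigma$ be the covariance matrix on the right of \eqref{eq:envelope}. It is invertible, because $V$ is invertible and all the coefficients are positive. Given $\mathcal T$, the matrix $\hat\Sigma$ converges in probability to a fixed matrix $\Sigma^*\ge\Sigma$. Let $X\sim\cL(W;p,a)$. By Proposition \ref{prop:ldr}, Slutsky's theorem and the portmanteau theorem, the lower limit of the coverage probability is at least
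\[
P\{X'(\Sigma^*)^{-1}X<c_{1-\alpha}\}\ge P(X'\Sigma^{-1}X<c_{1-\alpha})\ge P(\chi^2_m<c_{1-\alpha})=1-\alpha .
\]
The second inequality is Theorem \ref{thm:gauss}(i).
\end{proof}

\end{document}
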